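\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\hypersetup{colorlinks=true, linkcolor=blue, citecolor=cyan}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{con}[thm]{Construction}
\newtheorem{que}[thm]{Question}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\ssection}[1]{\par\bigskip{\scshape\centering #1\par}\medskip}
\newcounter{supersection}
\renewcommand{\thesupersection}{\Roman{supersection}}
\newcommand{\supersection}[1]{\refstepcounter{supersection}%
  \addcontentsline{toc}{section}{\textbf{\thesupersection\quad #1}}%
  \par\bigskip{\Large\bfseries\thesupersection\quad #1\par}\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
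\newcommand{\M}{\mathcal{M}}
\newcommand{\tmu}{\widetilde{\mu}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\II}{\mathrm{II}}

\title{Nonsingular actions of L\'evy groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37A40, 37A15, 22F10, 22A05, 28C20}
\keywords{nonsingular actions, L\'evy groups, Maharam extension, Krieger type}

\begin{document}

\begin{abstract}
Glasner, Tsirelson and Weiss proved that every probability preserving Borel action of a L\'evy group is trivial, and asked whether a L\'evy group can have a nontrivial nonsingular action. We show that it can. We construct an abelian L\'evy group with free ergodic actions of type \(\II_\infty\) and of every type \(\III_\lambda\). We construct a second one which has a free ergodic nonsingular action, and all of whose nontrivial ergodic actions are of type \(\III_1\). Both groups are quotients of Hilbert space, and for such quotients we find the sharp spectral threshold that forces type \(\III_1\).
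\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This work is about the gap between two properties of a measure on a \(G\)-space: \textbf{invariance} and \textbf{quasi-invariance}. When \(G\) is locally compact second countable (lcsc), two classical constructions bridge this gap. The Maharam extension \cite{maharam} turns a quasi-invariant measure into an infinite invariant measure, and the Poisson suspension turns the latter into an invariant probability measure. Avraham-Re'em and Peterzil \cite{AP} gave a systematic account of the Hopf decomposition, the Maharam extension and the positive--null decomposition for lcsc groups. Their Maharam extension is an action on points because, by a theorem of Mackey, the Radon--Nikodym derivatives have a version that satisfies the cocycle identity everywhere.

For general Polish groups, actions on points are much more constrained than actions on measure algebras. The basic result is due to Glasner, Tsirelson and Weiss \cite[Theorem 1.1]{GTW}. It concerns the L\'evy groups of Gromov and Milman \cite{GM}, which are the groups approximated by compact subgroups with concentration of measure. If such a group acts in a Borel way and preserves a probability measure, then almost every point is fixed. Glasner, Tsirelson and Weiss asked whether a L\'evy group can have a nontrivial Borel action with a quasi-invariant measure \cite[Question 1.2]{GTW}.

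We answer this question affirmatively, and we show that neither of the two classical bridges has any substitute for Polish groups. First, there is a L\'evy group that acts freely with an ergodic quasi-invariant measure, although every invariant \(\sigma\)-finite measure of every one of its Borel actions is carried by fixed points. In fact, all nontrivial ergodic actions of this group are of type \(\III_1\) (Theorem~\ref{mthm:three}). Second, there is a L\'evy group that acts freely with an ergodic infinite invariant measure, and realizes every ergodic flow as an associated flow (Theorem~\ref{mthm:all}).

Both groups are completions of increasing unions of flat tori. What separates them is the ratio of the first eigenvalue of these tori to their dimension, and we determine the sharp threshold (Theorem~\ref{mthm:threshold}). The main step is a statement about arbitrary nonsingular actions of Hilbert space: outside the type \(\III_1\) part, translation by a random unit vector of a high-dimensional subspace is close to the identity (Theorem~\ref{mthm:random}). The first part of the paper formulates the results, the second proves this rigidity, and the third constructs the groups and their actions.

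The closest earlier work that we know of points in the opposite direction. Avraham-Re'em and Roy \cite{AR} used Poisson suspensions to show that a L\'evy group has no nontrivial continuous action on a Polish space preserving a \emph{locally finite} measure, and Hoareau and Le Ma\^{\i}tre \cite{HL} gave a shorter proof. Theorem~\ref{mthm:all} shows that local finiteness cannot be omitted. Several of our ingredients are borrowed. Quotients of Banach spaces by inductively built discrete subgroups were used by Banaszczyk \cite{ban83,ban91} to produce groups without unitary representations. The passage from a large first eigenvalue to concentration is from \cite{GM}, and the use of concentration in a compact model is from \cite{GTW}. That a lattice can be recovered from Gaussian noise of constant variance in high dimension is the principle of lattice coding (see \cite{poltyrev}).

\section{Technical preliminaries}

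Let \(G\) be a Polish group. We use the terminology of \cite{AP}. A {\bf Borel \(G\)-space} is a standard Borel space \(X\) with a jointly Borel action \((g,x)\mapsto g.x\). The action is defined, and satisfies the action axioms, at \emph{every} point; such actions are called \emph{spatial} in \cite{GTW}. A {\bf nonsingular \(G\)-space} \((X,\mu)\) is a Borel \(G\)-space with a nonzero \(\sigma\)-finite measure whose null sets are preserved by each \(g\in G\). It is {\bf ergodic} if every Borel set \(A\) with \(\mu(g.A\triangle A)=0\) for all \(g\) is null or conull. It is {\bf trivial} if the set \(\Fix(X)\) of points fixed by all of \(G\) is conull.

\begin{thm}[{Becker--Kechris \cite[Theorem 2.6.6]{BK}}]
\label{thm:model}
Every Borel \(G\)-space admits an equivariant Borel injection into a compact metrizable space on which \(G\) acts jointly continuously.
\end{thm}

In particular \(\Fix(X)\) is Borel. In studying a given nonsingular \(G\)-space we will assume, as we may, that \(X\) is compact, that the action is continuous and that \(\mu\) is a probability measure.

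There is a Borel function \(\nabla:G\times X\to\R_{>0}\) such that, for each \(g\), \(\nabla_g\) is a density of the measure \(A\mapsto\mu(g.A)\) with respect to \(\mu\). Indeed, take a refining sequence of finite partitions generating the Borel sets, and let \(P_k(x)\) be the cell of \(x\) in the \(k\)th one. Put \(\nabla_g(x)=\lim_k\mu(g.P_k(x))/\mu(P_k(x))\) when this limit exists in \(\R_{>0}\), and \(\nabla_g(x)=1\) otherwise.

The {\bf Maharam extension} consists of the maps
\[g.(x,t)=\bigl(g.x,\,t-\log\nabla_g(x)\bigr)\quad\text{of}\quad(X\times\R,\tmu),\qquad \tmu\coloneqq\mu\otimes e^tdt.\]
They preserve \(\tmu\), and for each \(g,h\in G\) the identity \(gh.z=g.(h.z)\) holds for \(\tmu\)-a.e. \(z\). We do not claim that it holds everywhere. The formula \(\pi(g)\Psi=\Psi\circ g^{-1}\) defines a unitary representation of \(G\) on \(L^2(\tmu)\). It is Borel by Fubini's theorem, hence strongly continuous by \cite[Theorem (9.10)]{kechris}.

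A function \(F\) on \(X\times\R\) is {\bf almost invariant} if \(F\circ g=F\) a.e. for each \(g\in G\). By continuity of \(\pi\) it suffices to check this on a dense subgroup. The translations \((x,t)\mapsto(x,t+u)\) act on the algebra of bounded almost invariant functions, and the resulting nonsingular \(\R\)-action is the {\bf associated flow}. An ergodic nonsingular \(G\)-space is of {\bf type \(\III_1\)} if this flow has one point, of {\bf type \(\III_\lambda\)} if it is transitive with minimal period \(-\log\lambda\), and of {\bf type \(\III_0\)} if it is not essentially transitive.

For a finite function \(\varphi\geq0\), the measure \(\varphi\,d\mu\) is invariant iff \(\varphi(g.x)\nabla_g(x)=\varphi(x)\) a.e. for each \(g\). Therefore
\begin{equation}
\label{eq:acim}
\varphi\,d\mu\text{ is invariant}\iff(x,t)\mapsto e^{-t}\varphi(x)\text{ is almost invariant}.
\end{equation}
In particular, if the associated flow is the translation flow on \(\R\), then \(\mu\) is equivalent to an invariant \(\sigma\)-finite measure.

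We will need type \(\III_1\) without ergodicity. Choose a Borel function \(F_o:X\times\R\to[0,1]\) that generates the algebra of bounded almost invariant functions, and put
\[\Per(x)\coloneqq\Bigl\{u\in\R:\int_\R|F_o(x,t+u)-F_o(x,t)|\,e^{-|t|}dt=0\Bigr\}.\]
The integral is Borel in \(x\) and continuous in \(u\). Hence \(\Per(x)\) is a closed subgroup of \(\R\), and the following sets are Borel:
\begin{equation}
\label{eq:parts}
\M\coloneqq\{x:\Per(x)=\R\},\qquad X_a\coloneqq\{x:\Per(x)\cap(-a,a)=\{0\}\},\quad a>0.
\end{equation}
Proper closed subgroups of \(\R\) are discrete, so \(X\setminus\M=\bigcup_{j}X_{1/j}\). We call \(\M\) the {\bf type \(\III_1\) part}. Modulo \(\mu\), it is the largest set over which all almost invariant functions are independent of \(t\). By \eqref{eq:acim}, every invariant \(\sigma\)-finite measure \(\nu\ll\mu\) vanishes on \(\M\). Thus \(\M\) lies in the null part of the positive--null decomposition, in the sense of \cite{AP}. Taking for \(\nu\) the restriction of \(\mu\) to \(\Fix(X)\), we see that \(\M\cap\Fix(X)\) is null.

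\supersection{The types of L\'evy group actions}

\section{The question of Glasner, Tsirelson and Weiss}

A Polish group \(G\) is a {\bf L\'evy group} if it has compact subgroups \(K_1\subseteq K_2\subseteq\dotsm\) with dense union, whose Haar probability measures \(m_n\) concentrate. This means that \(m_n(VA_n)\to1\) for every open identity neighborhood \(V\) and all Borel sets \(A_n\subseteq K_n\) with \(\liminf_nm_n(A_n)>0\).

\begin{thm}[{Glasner--Tsirelson--Weiss \cite[Theorem 1.1]{GTW}}]
\label{thm:gtw}
If \(G\) is a L\'evy group, every invariant probability measure on a Borel \(G\)-space is carried by the fixed points.
\end{thm}

Our first theorem shows that this fails for quasi-invariant measures. It does so with a group for which the conclusion holds even for infinite invariant measures.

\begin{mainthm}
\label{mthm:three}
There is an abelian L\'evy group \(G\) with the following properties.
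\begin{enumerate}
\item There is a free ergodic nonsingular \(G\)-space.
\item Every nonsingular \(G\)-space \((X,\mu)\) decomposes as
\[X=\Fix(X)\sqcup\M\quad\text{modulo }\mu.\]
\end{enumerate}
In particular, every nontrivial ergodic nonsingular \(G\)-space is of type \(\III_1\), and every invariant \(\sigma\)-finite measure on a Borel \(G\)-space is carried by the fixed points.
\end{mainthm}

The second theorem shows that the L\'evy property alone places no restriction on the associated flow.

\begin{mainthm}
\label{mthm:all}
There is an abelian L\'evy group \(G\) such that every ergodic nonsingular flow is the associated flow of a free ergodic nonsingular \(G\)-space. In particular, \(G\) has a free ergodic action preserving an infinite \(\sigma\)-finite measure, and free ergodic actions of type \(\III_\lambda\) for all \(\lambda\in[0,1]\).
\end{mainthm}

\section{Hilbert tori and the threshold theorem}

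From now on \(H\) is a separable infinite-dimensional real Hilbert space, with norm \(|\cdot|\), regarded as a Polish group under addition.

\begin{defn}
A {\bf Hilbert torus} is a group \(G=H/\Gamma\), where \(\Gamma\) is a discrete subgroup of \(H\), together with finite-dimensional subspaces \(H_1\subset H_2\subset\dotsm\) with dense union, such that \(\Gamma_n\coloneqq\Gamma\cap H_n\) is a lattice in \(H_n\) for every \(n\).
\end{defn}

The flat tori \(K_n\coloneqq H_n/\Gamma_n\) form an increasing sequence of compact subgroups with dense union in \(G\). The characters of \(K_n\) are indexed by the dual lattice \(\Gamma_n^*=\{\xi\in H_n:\langle\xi,\Gamma_n\rangle\subseteq\mathbb{Z}\}\). We write
\[D_n\coloneqq\dim K_n,\qquad\lambda_n\coloneqq4\pi^2\min\bigl\{|\xi|^2:0\neq\xi\in\Gamma_n^*\bigr\},\]
so that \(\lambda_n\) is the first nonzero eigenvalue of the Laplacian of \(K_n\).

\begin{mainthm}[The threshold theorem]
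\label{mthm:threshold}
Let \(G\) be a Hilbert torus.
\begin{enumerate}
\item If \(\lambda_n\to\infty\), then \(G\) is a L\'evy group.
\item If \(\limsup_n\lambda_n/D_n>0\), then \(X=\Fix(X)\sqcup\M\) modulo \(\mu\) for every nonsingular \(G\)-space \((X,\mu)\).
\item If \(\limsup_n\lambda_n/D_n=\infty\), then every nonsingular \(G\)-space is trivial.
\end{enumerate}
The rates in \textup{(2)} and \textup{(3)} are sharp. The group in Theorem~\ref{mthm:three} can be chosen to be a Hilbert torus with \(\inf_n\lambda_n/D_n>0\). Given any function \(f\) with \(f(D)/D\to0\), the group in Theorem~\ref{mthm:all} can be chosen to be a Hilbert torus with \(\lambda_n\geq f(D_n)\) for all \(n\).
\end{mainthm}

Part (1) is an instance of the principle of Gromov and Milman \cite{GM}, and part (3) is a quantitative form of Banaszczyk's phenomenon \cite{ban83}. The new statements are part (2) and the sharpness. Parts (1)--(3) are proved in Section~\ref{sct:threshold}, and the sharpness is proved together with Theorems~\ref{mthm:three} and~\ref{mthm:all} in Section~\ref{sct:actions}.

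\supersection{Rigidity outside the type \texorpdfstring{\(\III_1\)}{III1} part}

\section{Random translations}

Let \(H_n\subset H\) be any finite-dimensional subspaces with \(D_n=\dim H_n\to\infty\). Let \(W_n\) be a centered Gaussian vector in \(H_n\) whose covariance is \(1/D_n\) times the identity. Thus \(\E|W_n|^2=1\).

\begin{mainthm}
\label{mthm:random}
Let \((X,\mu)\) be a nonsingular \(H\)-space with type \(\III_1\) part \(\M\). If \(\Psi\in L^2(\tmu)\) vanishes on \(\M\times\R\), then
\[\lim_{n\to\infty}\E\bigl\|\pi(W_n)\Psi-\Psi\bigr\|^2=0.\]
\end{mainthm}

The proof has two steps. Concentration of measure shows that, in the limit, a random translation either moves a point of the Maharam extension in the \(\R\)-direction only, or sends it to infinity. Outside \(\M\) such moves are jumps of size bounded below. We then compose steps of length \(1/k\) in two ways. The probability of a jump is subadditive along \(k\) equal steps, which add up to a vector of length \(1\). It is roughly additive along \(k\) independent steps, which add up to a vector of length only \(k^{-1/2}\). Continuity of \(\pi\) then forces this probability to vanish.

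\ssection{Proofs}

Fix a nonsingular \(H\)-space \((X,\mu)\) in a compact model, and a nonprincipal ultrafilter \(\mathcal{U}\) on \(\mathbb{N}\). For \(s>0\) define contractions of \(L^2(\tmu)\) by
\[T_{s,n}\coloneqq\E\,\pi(sW_n),\qquad T_s\coloneqq\lim_{n\to\mathcal{U}}T_{s,n},\]
with the limit in the weak operator topology. These operators preserve nonnegativity. Since \(W_n\) is symmetric, \(T_{s,n}\Psi(z)=\E\,\Psi((sW_n).z)\). We regard functions on \(X\) as functions on \(X\times\R\) that do not depend on \(t\).

The next lemma is the only step that uses that the action on \(X\) is defined at every point.

\begin{lem}
\label{lem:commute}
\(T_s\) commutes with multiplication by every \(f\in L^\infty(X,\mu)\).
\end{lem}

\begin{proof}
By weak\(^*\) density we may assume that \(f:X\to[0,1]\) is continuous. Let \(U_n,U_n'\) be independent copies of \(sW_n/\sqrt2\), so that \(U_n-U_n'\) has the law of \(sW_n\). We first show that
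\begin{equation}
\label{eq:conc}
\eta_n\coloneqq\sup_{x\in X}\E\bigl|f(U_n.x)-f(U_n'.x)\bigr|\longrightarrow0.
\end{equation}
Let \(\epsilon>0\). By compactness of \(X\) there is \(\delta>0\) such that \(|f(h.x)-f(x)|\leq\epsilon\) for all \(x\) whenever \(|h|\leq\delta\). Hence \(|f(h.x)-f(h'.x)|\leq\epsilon+|h-h'|/\delta\) for all \(h,h',x\). It follows that
\[f_x(h)\coloneqq\inf_{h'\in H}\bigl(f(h'.x)+|h-h'|/\delta\bigr)\]
is \(\delta^{-1}\)-Lipschitz and differs from \(f(h.x)\) by at most \(\epsilon\). By the Gaussian Poincar\'e inequality, the variance of \(f_x(U_n)\) is at most \(s^2/(2\delta^2D_n)\). Thus \(\eta_n\leq2\epsilon+s/(\delta\sqrt{D_n})\), and \eqref{eq:conc} follows.

Let \(A\subseteq X\times\R\) have finite measure and let \(|\Psi|,|\Psi'|\leq1_A\). Put \(u_n(z)=\mathbb{P}(U_n.z\in A)\), so that \(\int u_n\,d\tmu=\tmu(A)\). Using the invariance of \(\tmu\) under \(U_n'\) and Fubini's theorem,
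\begin{align*}
&\bigl|\langle T_{s,n}(f\Psi)-fT_{s,n}\Psi,\Psi'\rangle\bigr|\\
&\qquad\leq\E\int1_A\bigl((U_n-U_n').z\bigr)\,1_A(z)\,\bigl|f\bigl((U_n-U_n').z\bigr)-f(z)\bigr|\,d\tmu(z)\\
&\qquad=\int\E\Bigl[1_A(U_n.z)\,1_A(U_n'.z)\,\bigl|f(U_n.z)-f(U_n'.z)\bigr|\Bigr]d\tmu(z).
\end{align*}
The last integrand is at most \(u_n(z)^2\) by independence, and it is also at most \(\eta_n\). So it is at most the geometric mean \(\sqrt{\eta_n}\,u_n(z)\), and the integral is at most \(\sqrt{\eta_n}\,\tmu(A)\to0\). The functions \(\Psi,\Psi'\) of this kind span a dense subspace of \(L^2(\tmu)\), which proves the lemma.
\end{proof}

\begin{lem}
\label{lem:kernel}
For every \(s>0\) there is a measurable family \((\rho_{s,x})_{x\in X}\) of measures on \(\R\), each of mass at most \(1\), such that
\begin{equation}
\label{eq:kernel}
T_s\Psi(x,t)=\int_\R\Psi(x,t+u)\,d\rho_{s,x}(u)\quad\text{a.e., for all }0\leq\Psi\in L^2(\tmu).
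\end{equation}
Moreover, \(\rho_{s,x}\) is carried by \(\Per(x)\) for \(\mu\)-a.e. \(x\).
\end{lem}

\begin{proof}
For \(\psi\in C_0(\R)\) consider the weak\(^*\) limit in \(L^\infty(X,\mu)\), along \(\mathcal{U}\), of the functions
\[x\longmapsto\E\,\psi\bigl(-\log\nabla_{sW_n}(x)\bigr).\]
This defines a positive contraction \(C_0(\R)\to L^\infty(X,\mu)\). By separability and the Riesz representation theorem, it has the form \(\psi\mapsto\int\psi\,d\rho_{s,x}\) for a measurable family of measures of mass at most \(1\).

Let \(\psi,\psi'\in C_c(\R)\) and \(f'\in L^\infty(X,\mu)\) be real. The function \(\chi(u)=\int\psi(t+u)\psi'(t)e^tdt\) belongs to \(C_c(\R)\), and
\begin{align*}
\langle T_s(1\otimes\psi),f'\otimes\psi'\rangle
&=\lim_{n\to\mathcal{U}}\int_Xf'(x)\,\E\,\chi\bigl(-\log\nabla_{sW_n}(x)\bigr)d\mu(x)\\
&=\int_Xf'(x)\int_\R\chi\,d\rho_{s,x}\,d\mu(x).
\end{align*}
This is \eqref{eq:kernel} for \(\Psi=1\otimes\psi\). By Lemma~\ref{lem:commute} it holds for \(\Psi=f\otimes\psi\) with \(f\) bounded and Borel. Both sides of \eqref{eq:kernel} respect monotone limits, so the general case follows from the monotone class theorem.

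Since \(F_o\) is almost invariant, multiplication by \(F_o\) commutes with every \(\pi(h)\), hence with \(T_s\). Take a strictly positive \(\Psi\in L^2(\tmu)\). Expanding the square and using \eqref{eq:kernel}, we get for a.e. \((x,t)\)
\begin{align*}
&\int_\R\bigl(F_o(x,t+u)-F_o(x,t)\bigr)^2\,\Psi(x,t+u)\,d\rho_{s,x}(u)\\
&\qquad=\bigl(T_s(F_o^2\Psi)-2F_oT_s(F_o\Psi)+F_o^2T_s\Psi\bigr)(x,t)=0.
\end{align*}
By Fubini's theorem, for \(\mu\)-a.e. \(x\), \(\rho_{s,x}\)-almost every \(u\) lies in \(\Per(x)\).
\end{proof}

We also need an elementary fact about random walks.

\begin{lem}
\label{lem:atom}
Let \(\rho\) be a measure on \(\R\) of mass at most \(1\), and suppose that \(p\coloneqq1-\rho(\{0\})\) lies in \((0,1/4]\). Then \(\rho^{*N}(\{0\})\leq7/8\) for every integer \(N\geq1/(4p)\).
\end{lem}

\begin{proof}
Complete \(\rho\) to a probability measure by adding an absorbing point \(\infty\). Let \(M=\lceil1/(4p)\rceil\), so that \(1/4\leq Mp\leq1/2\). Among \(M\) independent steps, all are zero with probability \((1-p)^M\geq1/2\), and exactly one is nonzero with probability \(Mp(1-p)^{M-1}\geq1/8\). So the atom of \(\rho^{*M}\) at \(0\) is at most \(7/8\), and its other atoms are at most \(1/2\). Further convolution does not increase the largest atom, and \(N\geq M\).
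\end{proof}

\begin{proof}[Proof of Theorem~\ref{mthm:random}]
Put \(p_s(x)\coloneqq1-\rho_{s,x}(\{0\})\). Fix \(a>0\). We will show that \(p_1=0\) a.e. on the set \(X_a\) of \eqref{eq:parts}.

For a Borel set \(C\subseteq X_a\) let \(A_C\coloneqq C\times[0,a)\). By Lemma~\ref{lem:kernel}, \(T_s^N\) is given by the measures \(\rho_{s,x}^{*N}\), which are carried by the group \(\Per(x)\). For \(x\in X_a\), no nonzero element of \(\Per(x)\) moves a point of \([0,a)\) into \([0,a)\). Hence
\begin{equation}
\label{eq:loss}
\tmu(A_C)-\langle T_s^N1_{A_C},1_{A_C}\rangle=(e^a-1)\int_C\bigl(1-\rho_{s,x}^{*N}(\{0\})\bigr)d\mu(x).
\end{equation}
We estimate the left-hand side in terms of the bounded continuous function
\[\ell_C(h)\coloneqq\tmu(A_C)-\langle\pi(h)1_{A_C},1_{A_C}\rangle=\tfrac12\,\tmu(h.A_C\,\triangle\,A_C),\quad h\in H.\]

\subsubsection*{Step 1:} (equal steps).

The function \(\ell_C\) is subadditive, so \(\ell_C(W_n)\leq k\,\ell_C(W_n/k)\) for every \(k\in\mathbb{N}\). Take expectations and the limit along \(\mathcal{U}\). By \eqref{eq:loss} with \(N=1\), we get \(\int_Cp_1\,d\mu\leq k\int_Cp_{1/k}\,d\mu\). As \(C\) is arbitrary,
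\begin{equation}
\label{eq:equal}
p_1\leq k\,p_{1/k}\quad\text{a.e. on }X_a.
\end{equation}

\subsubsection*{Step 2:} (independent steps).

Multiplication of operators is separately weakly continuous. Thus the left-hand side of \eqref{eq:loss} equals
\[\lim_{n_1\to\mathcal{U}}\dotsm\lim_{n_N\to\mathcal{U}}\E\,\ell_C\bigl(s(W^{(1)}_{n_1}+\dotsm+W^{(N)}_{n_N})\bigr),\]
where the \(W^{(i)}_{n_i}\) are independent copies of the \(W_{n_i}\). The argument of \(\ell_C\) has second moment \(Ns^2\), whatever \(n_1,\dotsc,n_N\) are. Since \(\ell_C\) is bounded and continuous with \(\ell_C(0)=0\), Chebyshev's inequality gives
\begin{equation}
\label{eq:indep}
\int_C\bigl(1-\rho_{s,x}^{*N}(\{0\})\bigr)d\mu(x)\longrightarrow0\quad\text{as }Ns^2\to0.
\end{equation}

\subsubsection*{Step 3:} (comparison).

Suppose that \(C=\{x\in X_a:p_1(x)>\delta\}\) has positive measure for some \(\delta>0\). Let \(N_k=\lceil k/\delta\rceil\). Apply \eqref{eq:indep} with \(s=1/k\), once with \(N=1\) and once with \(N=N_k\). Together with \eqref{eq:equal}, this shows that for large \(k\) there is \(x\in C\) with
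\[\delta/k<p_{1/k}(x)\leq1/4\qquad\text{and}\qquad\rho_{1/k,x}^{*N_k}(\{0\})>7/8.\]
Since \(N_k\geq1/p_{1/k}(x)\), this contradicts Lemma~\ref{lem:atom}.

\medskip

Thus \(\rho_{1,x}\) is the unit mass at \(0\) for a.e. \(x\notin\M\). By \eqref{eq:kernel} and linearity, \(T_1\Psi=\Psi\) whenever \(\Psi\) vanishes on \(\M\times\R\). For such \(\Psi\),
\[\lim_{n\to\mathcal{U}}\E\|\pi(W_n)\Psi-\Psi\|^2=2\|\Psi\|^2-2\langle T_1\Psi,\Psi\rangle=0.\]
This holds for every nonprincipal ultrafilter, so the ordinary limit is \(0\).
\end{proof}

\section{Proof of the threshold theorem}
\label{sct:threshold}

Let \(G=H/\Gamma\) be a Hilbert torus, and define \(W_n\) using its subspaces \(H_n\). Actions and representations of \(G\) will be regarded also as those of \(H\).

\begin{lem}
\label{lem:gap}
Let \(\sigma\) be a continuous unitary representation of \(G\), and let \(P\) be the projection onto its invariant vectors. Put \(\theta=\limsup_n\lambda_n/D_n\in[0,\infty]\). Then for every vector \(v\) and every \(s>0\),
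\[\limsup_{n\to\infty}\E\|\sigma(sW_n)v-v\|^2\geq2\bigl(1-e^{-s^2\theta/2}\bigr)\|v-Pv\|^2.\]
\end{lem}

\begin{proof}
Decompose the restriction of \(\sigma\) to \(K_n\) according to characters. On the component of \(\xi\in\Gamma_n^*\), the operator \(\E\,\sigma(sW_n)\) is the scalar
\[\E\,e^{2\pi is\langle\xi,W_n\rangle}=e^{-2\pi^2s^2|\xi|^2/D_n},\]
which is at most \(e^{-s^2\lambda_n/(2D_n)}\) if \(\xi\neq0\). Let \(P_n\) be the projection onto the \(K_n\)-invariant vectors. Then
\[\E\|\sigma(sW_n)v-v\|^2\geq2\bigl(1-e^{-s^2\lambda_n/(2D_n)}\bigr)\|v-P_nv\|^2.\]
The groups \(K_n\) increase and have dense union, so \(P_nv\to Pv\).
\end{proof}

\begin{proof}[Proof of parts \textup{(1)--(3)} of Theorem~\ref{mthm:threshold}]
Part (1). Let \(A\subseteq K_n\) have Haar measure \(\alpha>0\). Let \(\beta\) be the measure of the set of points at distance at least \(\epsilon\) from \(A\) in the flat metric. The function \(\min\{\epsilon,\operatorname{dist}(\cdot,A)\}\) has variance at least \(\alpha\beta\epsilon^2\). It is \(1\)-Lipschitz, so its variance is at most \(1/\lambda_n\) by the Poincar\'e inequality on \(K_n\). Thus \(\beta\leq1/(\alpha\epsilon^2\lambda_n)\). The flat metric of \(K_n\) dominates the quotient metric of \(G\), so \(G\) is a L\'evy group.

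For the other two parts, let \((X,\mu)\) be a nonsingular \(G\)-space in a compact model. We use the following observation. \emph{If \(B\subseteq X\) is Borel and every \(\Psi\in L^2(\tmu)\) supported on \(B\times\R\) is \(\pi\)-invariant, then \(B\subseteq\Fix(X)\) modulo \(\mu\).} Indeed, apply the assumption to the indicators of \((O\cap B)\times[0,1]\), with \(O\) in a countable base of \(X\). For each \(g\), almost every \(x\in B\) then satisfies \(g.x\in O\) for all basic \(O\ni x\), that is, \(g.x=x\). So almost every \(x\in B\) is fixed by a countable dense subset of \(G\), hence by \(G\).

Part (2). By Theorem~\ref{mthm:random} and Lemma~\ref{lem:gap} with \(s=1\), every \(\Psi\) vanishing on \(\M\times\R\) is invariant. Hence \(X\setminus\M\subseteq\Fix(X)\) modulo \(\mu\). We saw in the preliminaries that \(\M\cap\Fix(X)\) is null.

Part (3). Let \(\Psi\in L^2(\tmu)\). By continuity of \(\pi\) and Chebyshev's inequality, \(\sup_n\E\|\pi(sW_n)\Psi-\Psi\|^2\to0\) as \(s\to0\). Lemma~\ref{lem:gap} with \(\theta=\infty\) shows that \(\Psi\) is invariant, and the observation applies with \(B=X\).
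\end{proof}

\supersection{The groups and their actions}

\section{The construction}

We build the lattices \(\Gamma_n\) one block of coordinates at a time. Two requirements compete. The new lattice vectors must be long in the new block, so that a point can be reduced modulo \(\Gamma\) in finitely many steps. The dual vectors must be long as well, so that \(\lambda_n\) is large. The following lemma, proved in the Appendix, meets both.

\begin{lem}
\label{lem:lattice}
Let \(\Gamma_o\) be a lattice in a Euclidean space \(V\), possibly \(V=\{0\}\), and let \(r\geq1\). For every sufficiently large \(d\) there is a lattice \(\Gamma'\) in \(V\oplus\R^d\) such that:
\begin{enumerate}
\item \(\Gamma'\cap V=\Gamma_o\).
\item The projection of \(\Gamma'\) to \(\R^d\) is a lattice whose nonzero vectors have length at least \(r\sqrt d/5\).
\item The nonzero vectors of the dual of \(\Gamma'\) have length at least \(\sqrt d/(20r)\).
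\end{enumerate}
\end{lem}

\begin{con}
\label{cnst:group}
Let \(r_1,r_2,\dotsc\geq30\) be given, and put \(H_0=\Gamma_0=\{0\}\). Having defined \(\Gamma_{n-1}\subset H_{n-1}\), apply Lemma~\ref{lem:lattice} with \(r=r_n\) and some \(d_n\geq\max\{n,D_{n-1}\}\), which may be taken as large as we please. We obtain a lattice \(\Gamma_n\) in \(H_n\coloneqq H_{n-1}\oplus\R^{d_n}\), and we denote by \(\Lambda_n\) its projection to \(\R^{d_n}\). Put
\[H\coloneqq\Bigl\{h\in\prod\nolimits_n\R^{d_n}:\sum\nolimits_n|h_n|^2<\infty\Bigr\},\qquad\Gamma\coloneqq\bigcup\nolimits_n\Gamma_n,\qquad G\coloneqq H/\Gamma.\]
\end{con}

By Lemma~\ref{lem:lattice}(1) we have \(\Gamma\cap H_n=\Gamma_n\). So the last nonzero block of a nonzero \(\gamma\in\Gamma\) is a nonzero vector of some \(\Lambda_n\), and \(|\gamma|\geq6\). Thus \(\Gamma\) is discrete and \(G\) is a Hilbert torus. Since \(D_n\leq2d_n\), Lemma~\ref{lem:lattice}(3) gives
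\begin{equation}
\label{eq:eigen}
\lambda_n\geq\frac{4\pi^2d_n}{400\,r_n^2}\geq\frac{D_n}{22\,r_n^2}.
\end{equation}

The group \(H\) acts freely by translations on the Borel set
\[Z\coloneqq\Bigl\{z\in\prod\nolimits_n\R^{d_n}:\limsup_{n\to\infty}\frac{|z_n|}{r_n\sqrt{d_n}}<\frac1{10}\Bigr\}.\]
By Lemma~\ref{lem:lattice}(2), the open ball of radius \(r_n\sqrt{d_n}/10\) around the origin is disjoint from its nontrivial \(\Lambda_n\)-translates. Choose a Borel set \(\Omega_n\subset\R^{d_n}\) that contains this ball and meets each coset of \(\Lambda_n\) exactly once. Put
\[X_o\coloneqq Z\cap\prod\nolimits_n\Omega_n.\]

\begin{lem}
\label{lem:transversal}
\(X_o\) meets every \(\Gamma\)-orbit in \(Z\) exactly once. If \(q:Z\to X_o\) sends a point to the representative of its orbit, then \((h+\Gamma).x\coloneqq q(h+x)\) makes \(X_o\) a free Borel \(G\)-space.
\end{lem}

\begin{proof}
Let \(z\in Z\). There is \(N\) with \(z_n\in\Omega_n\) for all \(n>N\). Adding an element of \(\Gamma_N\), we bring the \(N\)th block into \(\Omega_N\) without changing the later blocks. We then add an element of \(\Gamma_{N-1}\) to correct the preceding block, and so on. After \(N\) steps we reach \(X_o\). Two points of \(X_o\) cannot differ by a nonzero \(\gamma\in\Gamma\), as one sees from the last nonzero block of \(\gamma\).

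Since \(\Gamma\) is countable, \(q\) is Borel. The formula in the statement is the translation action of \(H/\Gamma\) on \(Z/\Gamma\), transported to \(X_o\). It is free because \(h+x\in x+\Gamma\) only if \(h\in\Gamma\).
\end{proof}

If \(\nu\) is an \(H\)-quasi-invariant probability measure on \(Z\), then \((X_o,q_*\nu)\) is a nonsingular \(G\)-space. It is ergodic if \(\nu\) is, because the preimage of an almost invariant set is almost invariant. Also, \(q_*\nu\) is equivalent to \(\nu|_{X_o}\), because \(q^{-1}(A)=A+\Gamma\) for \(A\subseteq X_o\). It remains to find such measures \(\nu\).

\section{The measures}
\label{sct:actions}

\subsection{The critical case: Gaussian measure}

\begin{proof}[Proof of Theorem~\ref{mthm:three}]
Apply Construction~\ref{cnst:group} with \(r_n=30\) for all \(n\). By \eqref{eq:eigen} we have \(\inf_n\lambda_n/D_n>0\). So by Theorem~\ref{mthm:threshold}(1) and (2), \(G\) is a L\'evy group with property (2) of the theorem.

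Let \(\nu\) be the product of the standard Gaussian measures on the spaces \(\R^{d_n}\). By the Cameron--Martin theorem, \(\nu\) is quasi-invariant under \(H\). A set that is almost invariant under every \(H_n\) is a tail event modulo \(\nu\), so \(\nu\) is ergodic by Kolmogorov's zero--one law. Gaussian concentration gives \(\nu(|z_n|>2\sqrt{d_n})\leq e^{-d_n/2}\), which is summable. Hence \(\limsup_n|z_n|/(30\sqrt{d_n})\leq1/15\) almost surely, and \(\nu(Z)=1\). Thus \((X_o,q_*\nu)\) is a free ergodic nonsingular \(G\)-space.

The last sentence of the theorem follows from (2), since an invariant \(\sigma\)-finite measure vanishes on its own type \(\III_1\) part.
\end{proof}

\subsection{The subcritical case: restricted products}

Let \(f\) be a function with \(f(D)/D\to0\). In this subsection we apply Construction~\ref{cnst:group} with \(r_n=30n\), choosing each \(d_n\) so large that \(D_n/(22r_n^2)\geq\max\{n,f(D_n)\}\). By \eqref{eq:eigen} and Theorem~\ref{mthm:threshold}(1), \(G\) is a L\'evy group and \(\lambda_n\geq f(D_n)\).

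Cut the open ball of radius \(R_n\coloneqq r_n\sqrt{d_n}/20\) in \(\R^{d_n}\) by a hyperplane through the origin, obtaining two open half-balls \(B_n^0\) and \(B_n^1\). Let \(\tau_n\) be Lebesgue measure on \(\R^{d_n}\), normalized so that each half-ball has measure \(1\). For \(\omega\in\{0,1\}^{\mathbb{N}}\) put
\[B_\omega\coloneqq\prod\nolimits_nB_n^{\omega_n}\subseteq X_o,\qquad Q_\omega\coloneqq\bigotimes\nolimits_n\tau_n|_{B_n^{\omega_n}}.\]
Let \(m_\omega\) be the restricted product measure, namely the increasing limit of the measures
\[\tau_1\otimes\dotsm\otimes\tau_N\otimes\bigotimes\nolimits_{n>N}\tau_n|_{B_n^{\omega_n}},\qquad N\in\mathbb{N}.\]
It is a \(\sigma\)-finite measure on \(Z\) whose restriction to \(B_\omega\) is the probability measure \(Q_\omega\).

\begin{lem}
\label{lem:restricted}
Each \(m_\omega\) is invariant under \(H\).
\end{lem}

\begin{proof}
Let \(h\in H\) and write \(B_n=B_n^{\omega_n}\). By convexity, each line parallel to \(h_n\) meets \(B_n\setminus(B_n+h_n)\) in a set of length at most \(|h_n|\). Let \(v_d\) be the volume of the unit ball of \(\R^d\), and recall that \(v_{d-1}/v_d\leq\sqrt d\). Then
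\[\tau_n\bigl(B_n\setminus(B_n+h_n)\bigr)\leq\frac{|h_n|\,v_{d_n-1}R_n^{d_n-1}}{v_{d_n}R_n^{d_n}/2}\leq\frac{2\sqrt{d_n}\,|h_n|}{R_n}=\frac{4|h_n|}{3n}.\]
This is summable by the Cauchy--Schwarz inequality. Thus the sets \(B_n'\coloneqq B_n\cap(B_n+h_n)\) satisfy \(\sum_n(1-\tau_n(B_n'))<\infty\).

The translate of \(m_\omega\) by \(h\) is the restricted product with respect to the sets \(B_n+h_n\). By the Borel--Cantelli lemma, both it and \(m_\omega\) are carried by the increasing union of the sets \(H_N\times\prod_{n>N}B_n'\). On the \(N\)th of these sets, both equal \(\tau_1\otimes\dotsm\otimes\tau_N\otimes\bigotimes_{n>N}\tau_n|_{B_n'}\). So the two measures coincide.
\end{proof}

Let \(E_0\) be the relation of eventual equality on \(\{0,1\}^{\mathbb{N}}\). We will integrate the measures \(Q_\omega\) against a measure provided by the following form of Krieger's theorem.

\begin{thm}[Krieger]
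\label{thm:krieger}
Every ergodic nonsingular flow is the associated flow of \(E_0\) with respect to some ergodic \(E_0\)-quasi-invariant probability measure on \(\{0,1\}^{\mathbb{N}}\).
\end{thm}

Indeed, every such flow is associated with an ergodic nonsingular transformation \cite{krieger}. Its orbit equivalence relation is isomorphic to the restriction of \(E_0\) to a Borel set \cite[Theorems 5.1 and 7.1]{DJK}, and one extends the measure class to the saturation of this set. We use here, and again below, that the associated flow of a countable nonsingular equivalence relation is unchanged by restriction to a set that meets almost every class.

\begin{proof}[Proof of Theorem~\ref{mthm:all}]
Given an ergodic flow, take a measure \(\kappa\) as in Theorem~\ref{thm:krieger}. Put
\[B\coloneqq\prod\nolimits_n(B_n^0\cup B_n^1)=\bigsqcup\nolimits_\omega B_\omega\subseteq X_o,\qquad Q\coloneqq\int Q_\omega\,d\kappa(\omega).\]
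For \(x\in B\) let \(\omega(x)\) be the sequence with \(x\in B_{\omega(x)}\). Choose a countable group \(\Delta=\{\delta_1,\delta_2,\dotsc\}\) with \(\Gamma\subseteq\Delta\subseteq\bigcup_nH_n\), such that \(\Delta\cap H_n\) is dense in \(H_n\) for every \(n\). Let \(\nu\coloneqq\sum_j2^{-j}(\delta_j+Q)\), where \(\delta+Q\) denotes the translate of \(Q\). We show that \((X_o,q_*\nu)\) has the required properties. It is free by Lemma~\ref{lem:transversal}.

\subsubsection*{Step 1:} (\(\nu\) is quasi-invariant under \(H\)).

The half-balls are open, so the translates \(\delta+B_\omega\), \(\delta\in\Delta\), cover an \(m_\omega\)-conull set. The restriction of \(m_\omega\) to \(\delta+B_\omega\) is \(\delta+Q_\omega\). Hence a Borel set is \(\nu\)-null iff it is \(m_\omega\)-null for \(\kappa\)-a.e. \(\omega\). By Lemma~\ref{lem:restricted}, this condition is preserved by every translation from \(H\).

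\subsubsection*{Step 2:} (reduction to an equivalence relation on \(B\)).

For a word \(w\in\{0,1\}^N\) write \(B_w=\prod_{n\leq N}B_n^{w_n}\subset H_N\). The restriction of \(Q\) to the points of \(B\) whose first \(N\) digits form \(w\) is
\[(\tau_1\otimes\dotsm\otimes\tau_N)|_{B_w}\otimes\int_{\{\omega:\,\omega\text{ begins with }w\}}\ \bigotimes\nolimits_{n>N}\tau_n|_{B_n^{\omega_n}}\ d\kappa(\omega).\]
A translation by \(\delta\in H_N\) preserves \(\tau_1\otimes\dotsm\otimes\tau_N\). It does not change the later blocks, and these determine the later digits. Consider the equivalence relation
\[\mathcal{R}\coloneqq\{(x,x')\in B\times B:x-x'\in\Delta\}.\]
It follows that \(Q\) is \(\mathcal{R}\)-quasi-invariant, and that its Radon--Nikodym cocycle at \((x,x')\) equals that of \((E_0,\kappa)\) at \((\omega(x),\omega(x'))\). In particular, the restriction of \(q_*\nu\) to \(B\) is equivalent to \(Q\).

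The countable group \(\Delta/\Gamma\) is dense in \(G\), so it has the same almost invariant functions on \(X_o\times\R\) as \(G\). The set \(B\) meets almost every orbit of \(\Delta/\Gamma\), and the orbit equivalence relation restricts to \(\mathcal{R}\) on \(B\). It therefore suffices to show that \((\mathcal{R},Q)\) is ergodic and has the same associated flow as \((E_0,\kappa)\).

\subsubsection*{Step 3:} (the invariant functions).

For every \(\omega\), the restriction of \(\mathcal{R}\) to \((B_\omega,Q_\omega)\) is ergodic. Indeed, an invariant function extends to a \(\Delta\)-invariant function on \((Z,m_\omega)\). As \(\Delta\cap H_N\) is dense in \(H_N\), this function is a.e. independent of the first \(N\) blocks for every \(N\). So it is \(Q_\omega\)-a.e. constant by Kolmogorov's zero--one law.

Let \(F\) be a bounded function on \(B\times\R\) that is invariant for the Maharam extension of \(\mathcal{R}\). The cocycle is trivial on pairs lying in the same \(B_\omega\). By the preceding paragraph and Fubini's theorem, \(F(x,t)=F'(\omega(x),t)\) a.e. for some \(F'\). For any words \(w,w'\) of length \(N\) there is \(\delta\in\Delta\cap H_N\) such that the open set \(B_w\cap(B_{w'}-\delta)\) is nonempty. Invariance of \(F\) under this \(\delta\) gives invariance of \(F'\) under the Maharam extension of the map that replaces the prefix \(w\) by \(w'\). These maps generate \(E_0\). Conversely, every invariant \(F'\) gives an invariant \(F\).

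The correspondence between \(F\) and \(F'\) commutes with translations of \(t\), so the associated flows are isomorphic. Applied to functions that do not depend on \(t\), it shows that \(\mathcal{R}\) is ergodic.

\medskip

Finally, the translation flow on \(\R\) yields an action with an equivalent invariant \(\sigma\)-finite measure, by \eqref{eq:acim}. This measure is infinite by Theorem~\ref{thm:gtw}, since the action is free. The other flows yield the types \(\III_\lambda\).
\end{proof}

The groups used in the two proofs satisfy the bounds on \(\lambda_n\) stated in Theorem~\ref{mthm:threshold}, so the proof of that theorem is complete as well.

\supersection{Further properties}

\section{Cocycles and topological models}

For an lcsc group, the Radon--Nikodym derivatives of every action have a version that is a cocycle at every point. For the group of Theorem~\ref{mthm:three} this fails in every nontrivial action.

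\begin{cor}
Let \(G\) be as in Theorem~\ref{mthm:three}, and let \((X,\mu)\) be a nontrivial nonsingular \(G\)-space. There is no Borel version of \(\nabla\) that satisfies \(\nabla_{gh}(x)=\nabla_g(h.x)\nabla_h(x)\) for all \(g,h\in G\) and all \(x\) in an invariant conull Borel set.
\end{cor}

\begin{proof}
Such a version on a set \(X'\) would make \(X'\times\R\) a Borel \(G\)-space with the invariant \(\sigma\)-finite measure \(\tmu\). By Theorem~\ref{mthm:three}, \(\tmu\)-a.e. point would be fixed, and hence so would \(\mu\)-a.e. point of \(X\).
\end{proof}

Every infinite measure preserving action of an lcsc group has a continuous model with a Radon measure \cite{HL}. The action in Theorem~\ref{mthm:all} is at the opposite extreme.

\begin{cor}
There is a free ergodic action of an abelian Polish group, preserving a \(\sigma\)-finite measure, such that in every continuous model on a Polish space each open set has measure \(0\) or \(\infty\).
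\end{cor}

\begin{proof}
Take the measure preserving action in Theorem~\ref{mthm:all}. If an open set \(O\) had finite positive measure, the measure would be locally finite on the invariant open set \(G.O\). This contradicts the theorem of Avraham-Re'em and Roy quoted in the introduction.
\end{proof}

\section{Concluding remarks}

\subsubsection*{Which types can a group force?}

Theorem~\ref{mthm:three} gives a Polish group whose only type is \(\III_1\). We do not know whether \(\III_\lambda\) with \(\lambda<1\) can play a similar role. The proof of Theorem~\ref{mthm:random} does not distinguish these types from the measure preserving case, which suggests the following question.

\begin{que}
Suppose that a Polish group \(G\) has a nontrivial ergodic nonsingular \(G\)-space that is not of type \(\III_1\). Must \(G\) have a nontrivial action preserving a \(\sigma\)-finite measure?
\end{que}

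\section*{Appendix: lattices with long dual vectors}

We use the following classical existence theorem; see \cite[Chapter II, Theorem 9.5]{MH}.

\begin{thm}[Conway--Thompson]
There are lattices \(L_d\subset\R^d\) with \(L_d^*=L_d\) whose nonzero vectors have squared length at least \((1-o(1))\,d/(2\pi e)\) as \(d\to\infty\).
\end{thm}

\begin{proof}[Proof of Lemma~\ref{lem:lattice}]
Since \(2\pi e<25\), for large \(d\) the nonzero vectors of \(L_d\) have length at least \(\sqrt d/5\). Put \(\Lambda=rL_d\). The nonzero vectors of \(\Lambda^*=r^{-1}L_d\) have length at least \(\ell\coloneqq\sqrt d/(5r)\). For a linear map \(\Theta:V\to\R^d\) define
\[\Gamma'\coloneqq\bigl\{(a-\Theta^{\top}b,\ b):a\in\Gamma_o,\ b\in\Lambda\bigr\}.\]
This is a lattice satisfying (1) and (2), and its dual is
\[(\Gamma')^*=\bigl\{(\xi,\ \Theta\xi+\zeta):\xi\in\Gamma_o^*,\ \zeta\in\Lambda^*\bigr\}.\]
A nonzero dual vector with \(\xi=0\) or with \(|\xi|\geq\ell/4\) has length at least \(\ell/4\). Hence (3) holds as soon as
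\begin{equation}
\label{eq:twist}\tag{\(*\)}
\operatorname{dist}(\Theta\xi,\Lambda^*)\geq\ell/4\quad\text{for all }\xi\in\Gamma_o^*\text{ with }0<|\xi|<\ell/4.
\end{equation}

Choose \(\Theta\) at random, by sending the elements of a \(\mathbb{Z}\)-basis of \(\Gamma_o^*\) to independent uniform points of a fundamental domain of \(\Lambda^*\). For each nonzero \(\xi\in\Gamma_o^*\), the image of \(\Theta\xi\) in the torus \(\R^d/\Lambda^*\) is uniformly distributed. The open ball of radius \(\ell/2\) embeds in this torus, so the ball of radius \(\ell/4\) has Haar probability at most \(2^{-d}\). The number of vectors \(\xi\) in \eqref{eq:twist} is \(O(d^{\dim V/2})\), with a constant depending only on \(\Gamma_o\). For large \(d\) this number is less than \(2^d\), and then \eqref{eq:twist} holds with positive probability.
\end{proof}

\end{document}
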